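\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{ntn}[theorem]{Notation}
\newenvironment{restated}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1.}]\itshape}{\end{trivlist}}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\val}{val}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
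\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The Diophantine problem in varieties of soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finitely generated free group of a soluble variety has decidable Diophantine problem if and only if it is virtually abelian. More generally, the problem is undecidable in every finitely generated virtually soluble group that virtually maps onto a non-abelian torsion-free nilpotent group, or onto a metabelian group of Krull dimension at least two. The main tool is a system of equations that describes the commutator subgroup of a soluble group up to torsion, whatever the derived length.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Diophantine problem} in a finitely generated group \(G\) asks whether a given finite system of equations with constants can be solved in \(G\). It is decidable in free groups \cite{Makanin} and in virtually abelian groups \cite{Ershov}. For the free groups of other varieties, the first negative results are due to Roman'kov, who treated free nilpotent groups of large class and free metabelian groups \cite{Romankov77, Romankov79}. Duchin, Liang and Shapiro proved undecidability for all non-abelian free nilpotent groups \cite{DLS}. Garreta, Miasnikov and Ovchinnikov proved it for non-abelian free soluble groups, and more generally for non-abelian free soluble-by-nilpotent groups \cite{GMO}. Undecidability is also known for \(\Z \wr \Z\) and iterated wreath products of free abelian groups \cite{MR, Dong, KM}, for wreath products of indicable groups \cite{CM}, and for metabelian groups with few relators \cite{GLMO}.

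In this paper we settle the problem for the finitely generated free groups of all soluble varieties. Among the groups covered are the free polynilpotent groups, the free centre-by-soluble groups, and the free groups of varieties such as (elementary abelian \(p\)-group)-by-abelian, in which every finitely generated nilpotent group is virtually abelian.

\begin{theorem}\label{thm:varieties}
Let \(G\) be a finitely generated relatively free group that is virtually soluble. The Diophantine problem in \(G\) is decidable if and only if \(G\) is virtually abelian.
\end{theorem}

We deduce this from a criterion that applies to arbitrary soluble groups. For a finitely generated group \(H\), let \(\kappa(H)\) be the Krull dimension of \(H'/H''\) as a module over \(\Z[H/H']\). For example, \(\kappa(H) \geq 2\) whenever \(H\) maps onto \(\Z \wr \Z\), or onto \((\Z/p\Z) \wr \Z^2\) for a prime \(p\).

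\begin{theorem}\label{thm:main}
Let \(G\) be a finitely generated virtually soluble group. Suppose that \(G\) has a finite-index subgroup \(H_1\) such that either
\begin{enumerate}
\item \(H_1\) has a non-abelian torsion-free nilpotent quotient, or
\item \(\kappa(H_1) \geq 2\).
\end{enumerate}
Then the Diophantine problem in \(G\) is undecidable.
\end{theorem}

\begin{cor}\label{cor:main}
A finitely generated virtually soluble group \(G\) has undecidable Diophantine problem in each of the following cases:
\begin{enumerate}
\item \(G\) is non-abelian and residually torsion-free nilpotent;
\item \(G\) has a quotient of infinite Pr\"ufer rank that is either linear in characteristic zero or torsion-free metabelian;
\item \(G\) has a presentation with \(n\) generators and at most \(n-2\) relators in a soluble variety that contains all metabelian groups.
\end{enumerate}
\end{cor}

Noskov proved that a finitely generated virtually soluble group has undecidable first-order theory unless it is virtually abelian \cite{Noskov}. We do not prove the full analogue of his theorem for equations. Theorem~\ref{thm:main} does not apply to lamplighter groups, to soluble Baumslag--Solitar groups, or to lattices in Sol.

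Undecidability does not usually lift from a quotient, as free groups show. The standard way to lift it is to define the kernel by equations, either as a centraliser or as a verbal subgroup of finite width. In this way \cite{GMO} handles non-virtually-abelian nilpotent quotients of metabelian, soluble minimax and virtually abelian-by-nilpotent groups, among others. For general soluble groups the required finiteness is not available. Rhemtulla showed that finitely generated soluble groups of derived length at most three have finite commutator width \cite{Rhemtulla}, but this appears to be unknown for arbitrary derived length; see \cite{Segal} for background.

We avoid this question by raising to a power at each step down the derived series. The result is a system of equations that is satisfied by the whole commutator subgroup, and only by elements that are torsion modulo it. This is enough to impose abelianisation constraints, that is, linear conditions on exponent sums. We then encode multiplication by reading \(kl\) from the exponent sums of \((ab^k)^l\). That encoding is due to B\"uchi and Senger \cite{BS}, and was adapted to groups by Ciobanu and Garreta \cite{CG}. Elliott and Levine combined it with finite commutator width to prove undecidability in Thompson's group \(F\) \cite{EL}. Those arguments use cyclic centralisers to define the powers of \(ab^k\). We have no control over centralisers, and instead extract what we need from a representation by affine maps over a function field.

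\section{Preliminaries}

We write \(x^y = y^{-1}xy\) and \([x,y] = x^{-1}x^y\). The derived series of \(H\) is \(H^{(0)} = H\), \(H^{(1)} = H'\), \(H^{(2)} = H''\), and so on, and \(\gamma_3(H) = [H',H]\).

\subsection{Soluble groups and varieties}

A \emph{variety} is the class of all groups satisfying some set of laws. A group \(G\) is \emph{relatively free of rank \(r\)} if it is the free group on \(r\) generators of some variety. In that case every \(r\)-generator group in the variety generated by \(G\) is a quotient of \(G\). For a prime \(p\), let \(\mathfrak A_p \mathfrak A\) be the variety of groups whose commutator subgroup is abelian of exponent dividing \(p\).

\begin{theorem}[Groves \cite{Groves}; see also \cite{BM}]\label{thm:groves}
If a variety of soluble groups does not contain \(\mathfrak A_p \mathfrak A\) for any prime \(p\), then its finitely generated groups are virtually nilpotent.
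\end{theorem}

\begin{dfn}
Let \(H\) be finitely generated. The action \(u \mapsto huh^{-1}\) makes \(H'/H''\) a finitely generated \(\Z[H/H']\)-module. We define \(\kappa(H)\) to be the Krull dimension of the ring
\[
\Z[H/H']/\Ann(H'/H'').
\]
\end{dfn}

A surjection of groups induces a surjection of these rings, so \(\kappa\) does not increase on passing to a quotient. Recall that the Krull dimension of a finitely generated integral domain is its transcendence degree in positive characteristic, and its transcendence degree plus one in characteristic zero.

\begin{ntn}
For a field \(\K\), let \(\Aff(\K)\) be the group of maps \(x \mapsto cx + c'\) with \(c \neq 0\). We write a homomorphism \(\pi \colon H \to \Aff(\K)\) as \(\pi(h)(x) = \chi(h)x + \tau(h)\). Thus \(\chi \colon H \to \K^\times\) is a homomorphism and \(\tau(gh) = \tau(g) + \chi(g)\tau(h)\). If \(\pi(g)\) and \(\pi(h)\) commute, then
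\begin{equation}\label{eq:commute}
\tau(g)(\chi(h) - 1) = \tau(h)(\chi(g) - 1).
\end{equation}
\end{ntn}

\begin{ex}\label{ex:ApA}
Let \(B_p\) be the subgroup of \(\Aff(\F_p(t_1,t_2))\) generated by \(x \mapsto t_1x\) and \(x \mapsto t_2x + 1\). Its commutator subgroup is a non-zero \(\F_p[t_1^{\pm1}, t_2^{\pm1}]\)-module of translations. So \(B_p \in \mathfrak A_p\mathfrak A\) and \(\kappa(B_p) = 2\).
\end{ex}

\subsection{Equations in groups}

\begin{dfn}
An \emph{equation} in a finitely generated group \(G\) is an expression \(w = 1\), where \(w\) is a word in some variables, the generators of \(G\), and their inverses. A subset of \(G^n\) is \emph{equationally definable} if it is a coordinate projection of the solution set of a finite system of equations.
\end{dfn}

Conditions built from equations and from membership of words in equationally definable sets, using conjunction and existential quantifiers, again give equationally definable sets. We use this without comment.

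\begin{theorem}[Ershov \cite{Ershov}; see also \cite{CHR}]\label{thm:virt-abelian}
Every finitely generated virtually abelian group has decidable Diophantine problem.
\end{theorem}

\subsection{Hilbert's tenth problem}

By introducing a new variable for each subterm of a polynomial, Matiyasevich's theorem can be put in the following form.

\begin{theorem}[\cite{Matiyasevich}]\label{thm:h10}
No algorithm decides whether a finite system of equations of the forms \(x + y = z\), \(xy = z\) and \(x = 1\) has a solution in \(\Z\).
\end{theorem}

Garreta, Miasnikov and Ovchinnikov \cite{GMO} showed that if a finitely generated nilpotent group is not virtually abelian, then Hilbert's tenth problem over the ring of integers of some number field reduces to its Diophantine problem. Hilbert's tenth problem is undecidable over all such rings, by work of Koymans and Pagano \cite{KP} and of Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}. Together these give the next result, which we need only for Theorem~\ref{thm:main}(1).

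\begin{theorem}\label{thm:nilpotent}
A finitely generated nilpotent group that is not virtually abelian has undecidable Diophantine problem.
\end{theorem}

\subsection{Curves and surfaces}

We use two standard results from algebraic geometry.

\begin{theorem}[Ihara, Serre and Tate; see \cite{Lang}]\label{thm:lang}
If an irreducible curve in \((\C^\times)^2\) has infinitely many points whose coordinates are both roots of unity, then it satisfies an equation \(x^iy^j = 1\) with \((i,j) \in \Z^2 \setminus \{(0,0)\}\).
\end{theorem}

\begin{theorem}[{\cite{Abhyankar} and \cite[Theorem V.3.9]{Hartshorne}}]\label{thm:resolution}
A finitely generated field of transcendence degree two over \(\overline{\F}_p\) is the function field of a smooth projective surface. Given finitely many non-zero elements of the field, the surface can be chosen so that their zeros and poles lie in a divisor with simple normal crossings.
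\end{theorem}

\section{Proof of the main theorems}

We first construct a substitute for finite commutator width. Part (1) of the following lemma is standard. Part (2) deals with the central sections \(K'/[K',S]\), which for free \(S\) have been studied by Kuz'min \cite{Kuzmin}. The point is that the number of factors does not depend on \(u\).

\begin{lem}\label{lem:layers}
Let \(S = \langle s_1, \ldots, s_r \rangle\) be a group and let \(K\) be a normal subgroup. For \(\mathbf z = (z_1, \ldots, z_r) \in K^r\) and \(n \in \Z\), put
\[
\Phi_n(\mathbf z) = [z_1^n, s_1] \cdots [z_r^n, s_r].
\]
\begin{enumerate}
\item If \(u \in [K,S]\), there is \(\mathbf z \in K^r\) with \(u^{2n} \equiv \Phi_n(\mathbf z)\Phi_{-n}(\mathbf z)^{-1}\) modulo \(K'\) for all \(n\).
\item If \(u \in K'\), there is \(\mathbf z \in K^r\) with \(u^{2n} \equiv \Phi_n(\mathbf z)\Phi_{-n}(\mathbf z)^{-1}\) modulo \([K',S]\) for all \(n\).
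\end{enumerate}
\end{lem}

\begin{proof}
In any group we have
\begin{equation}\label{eq:expand}
[x, ss'] = [x,s][x^s, s'], \qquad [x, s^{-1}] = [x^{s^{-1}}, s]^{-1}.
\end{equation}

For (1) we may assume that \(K' = 1\). Then \(x \mapsto [x,s]\) is an endomorphism of the abelian group \(K\) for each \(s \in S\). Expanding \(u\) by \eqref{eq:expand} and collecting terms gives \(u = \Phi_1(\mathbf z)\) for some \(\mathbf z\). Hence \(u^n = \Phi_n(\mathbf z)\) for all \(n\), and (1) follows.

For (2) we may assume that \([K',S] = 1\). Then \(K'\) is central in \(S\), and commutators of elements of \(K\) are bilinear. Consider the group of all functions \(\Z \to K\) under pointwise multiplication. The functions \(n \mapsto c^{n^2}\) with \(c \in K'\) form a central subgroup \(\Gamma_0\). Let \(\Gamma\) be generated by \(\Gamma_0\) and the functions
\[
f_{x,s}(n) = [x^n, s] \qquad (x \in K,\ s \in S).
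\]
Since \([x^n,s] \equiv [x,s]^n\) modulo \(K'\), we have
\[
[f_{x,s}(n), f_{x',s'}(n)] = \bigl[[x,s],[x',s']\bigr]^{n^2},
\]
so \(\Gamma/\Gamma_0\) is abelian. Since \((xx')^n\) and \(x^n(x')^n\) differ by a central element of \(S\), we also have
\[
f_{xx',s}(n) = [x^n,s]^{(x')^n}\,[(x')^n,s] = f_{x,s}(n)\, f_{x',s}(n)\, \bigl[[x,s],x'\bigr]^{n^2}.
\]
So \(x \mapsto f_{x,s}\Gamma_0\) is a homomorphism. Together with \eqref{eq:expand}, applied to \(x^n\), this shows that every element of \(\Gamma\) is congruent modulo \(\Gamma_0\) to \(f_{z_1,s_1} \cdots f_{z_r,s_r}\) for some \(\mathbf z \in K^r\).

Now write \(u = \prod_j [x_j, x_j']\) with \(x_j, x_j' \in K\). Then \(u^n = \prod_j f_{x_j,x_j'}(n)\), so the function \(n \mapsto u^n\) lies in \(\Gamma\). There are therefore \(\mathbf z \in K^r\) and \(c \in K'\) such that
\[
u^n = \Phi_n(\mathbf z)\, c^{n^2} \qquad \text{for all } n \in \Z.
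\]
The central factor cancels in \(u^{2n} = u^n (u^{-n})^{-1}\), which proves (2).
\end{proof}

\begin{ntn}\label{ntn:setup}
From now on \(G\) is a finitely generated virtually soluble group, and \(H\) is a soluble normal subgroup of finite index \(N\). Fix \(d \geq 1\) with \(H^{(d)} = 1\). Put \(\cP = \{g^N \mid g \in G\}\). This set is equationally definable and is contained in \(H\).
\end{ntn}

We do not assume that \(H\) is equationally definable. Variables that need to lie in \(H\) will be required to lie in \(\cP\).

\begin{dfn}
Let \(\mathbf s = (s_1, \ldots, s_r)\) be a tuple in \(H\), and let \(\cZ \subseteq H\) be equationally definable in \(G\). Let \(\Delta(\mathbf s, \cZ)\) be the set of \(w \in G\) for which there are \(w_0, \ldots, w_{2d} \in G\) and \(z_{ij}, z_{ij}' \in \cZ\) with \(w_0 = w\), \(w_{2d} = 1\) and
\begin{equation}\label{eq:delta}
w_j^{2N} = w_{j+1} \Bigl(\prod_{i=1}^r [z_{ij}, s_i]\Bigr) \Bigl(\prod_{i=1}^r [z_{ij}', s_i]\Bigr)^{-1} \qquad (0 \leq j < 2d).
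\end{equation}
\end{dfn}

The set \(\Delta(\mathbf s, \cZ)\) is equationally definable. We do not determine it exactly, since the following two bounds suffice.

\begin{proposition}\label{prop:delta}
Let \(S = \langle s_1, \ldots, s_r \rangle\).
\begin{enumerate}
\item If \(K\) is a normal subgroup of \(S\) and \(x^N \in \cZ\) for all \(x \in K\), then \([K,S] \subseteq \Delta(\mathbf s, \cZ)\).
\item Let \(\varphi\) be a homomorphism from a subgroup \(L \leq H\) to a torsion-free group. If \([z,s_i] \in \ker \varphi\) for all \(z \in \cZ\) and all \(i\), then \(L \cap \Delta(\mathbf s, \cZ) \subseteq \ker \varphi\).
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), put \(K_{2j} = [K^{(j)}, S]\) and \(K_{2j+1} = K^{(j+1)}\). These subgroups form the series
\[
[K,S] \geq K' \geq [K',S] \geq K'' \geq \cdots,
\]
and \(K_{2d} = 1\). Suppose that \(w_j \in K_j\). Apply Lemma~\ref{lem:layers} to the normal subgroup \(K^{(\lfloor j/2 \rfloor)}\) with \(n = N\), using part (1) if \(j\) is even and part (2) if \(j\) is odd. This solves \eqref{eq:delta} with \(w_{j+1} \in K_{j+1}\) and with each \(z_{ij}\) and \(z_{ij}'\) the \(N\)th power of an element of \(K\). Starting from any \(w_0 \in [K,S]\), we reach \(w_{2d} = 1\).

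For (2), suppose that \eqref{eq:delta} holds with \(w_0 \in L\) and \(w_{2d} = 1\). By induction each \(w_j\) lies in \(L\), and \(\varphi(w_{j+1}) = \varphi(w_j)^{2N}\). So \(\varphi(w_0)\) has finite order and is trivial.
\end{proof}

\begin{ntn}\label{ntn:E}
Fix a finite generating tuple \(\mathbf h\) of \(H\), and put \(\cE = \Delta(\mathbf h, \cP)\) and \(\cZ_0 = \cP \cap \cE\). By Proposition~\ref{prop:delta}:
\begin{itemize}
\item \(H' \subseteq \cE\), and hence \(x^N \in \cZ_0\) for all \(x \in H'\);
\item every homomorphism from \(H\) to a torsion-free abelian group is trivial on \(H \cap \cE\), and hence on \(\cZ_0\).
\end{itemize}
\end{ntn}

This already allows us to pass to nilpotent quotients.

\begin{proposition}\label{prop:nilpotent}
Let \(Q\) be the quotient of \(H/\gamma_3(H)\) by its torsion subgroup. If the Diophantine problem is decidable in \(G\), then it is decidable in \(Q\).
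\end{proposition}

\begin{proof}
Let \(\rho \colon H \to Q\) be the quotient map, and let \(e\) be the order of the finite group \(\ker\rho/\gamma_3(H)\). Put \(\Delta = \Delta(\mathbf h, \cZ_0)\). Proposition~\ref{prop:delta}(1) with \(K = H'\) gives \(\gamma_3(H) \subseteq \Delta\). The quotient of \(Q\) by its centre is torsion-free abelian, so \(\rho(\cZ_0)\) is central. Proposition~\ref{prop:delta}(2) then gives \(H \cap \Delta \subseteq \ker \rho\). As \(Q\) is torsion-free, for \(w \in H\) we obtain
\begin{equation}\label{eq:kernel}
\rho(w) = 1 \iff w^e \in \Delta.
\end{equation}

Since \(Q\) is polycyclic, there are \(g_1, \ldots, g_m \in H\) with \(Q = \langle \rho(g_1) \rangle \cdots \langle \rho(g_m) \rangle\). Consider the finitely many words
\begin{equation}\label{eq:words}
g_1^{\varepsilon_1} Y_1^N \cdots g_m^{\varepsilon_m} Y_m^N \qquad (0 \leq \varepsilon_i < N).
\end{equation}
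As the variables \(Y_i\) range over \(G\), these words take values in \(H\). Taking \(Y_i \in \langle g_i \rangle\) shows that their values together map onto \(Q\).

Given a system of equations in \(Q\), lift its constants to \(H\), replace each variable by a word \eqref{eq:words} in new variables, and replace each resulting equation \(w = 1\) by the condition \(w^e \in \Delta\). The possible choices of words give a computable finite list of systems in \(G\). By \eqref{eq:kernel}, the original system has a solution if and only if one of these does.
\end{proof}

We turn to the case \(\kappa \geq 2\). The next lemma is a form of the argument of \cite{BS, CG, EL} in which the sets involved need only be correct after applying a homomorphism.

\begin{lem}\label{lem:arithmetic}
Let \(L \leq G\), let \(\nu \colon L \to \C^2\) be a homomorphism, and let \(a, b \in L\) satisfy \(\nu(a) = (1,0)\) and \(\nu(b) = (0,1)\). Suppose that \(\cA, \cB \subseteq L\) and \(\cC \subseteq G^2\) are equationally definable in \(G\), and that:
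\begin{enumerate}
\item \(\langle a \rangle \subseteq \cA\) and \(\nu(\cA) \subseteq \frac1D\Z \times \{0\}\) for some integer \(D \geq 1\);
\item \(\langle b \rangle \subseteq \cB\) and \(\nu(\cB) \subseteq \{0\} \times \C\);
\item \((ab^k, a^lb^{kl}) \in \cC\) for all \(k, l \in \Z\);
\item if \((g,w) \in \cC \cap L^2\) and \(\nu(g) = (1,k)\) with \(\operatorname{Re} k \geq 0\), then \(\nu(w) \in \C\nu(g)\).
\end{enumerate}
Then the Diophantine problem in \(G\) is undecidable.
\end{lem}

\begin{proof}
For \(g \in L\), let \(\val(g)\) be the sum of the two coordinates of \(\nu(g)\). Put
\[
\cM_0 = \{(Y,X,Y') \in \cB \times \cA \times \cB \mid (aY^{\varepsilon}, X(Y')^{\varepsilon}) \in \cC \text{ for both } \varepsilon = \pm 1\}.
\]
By (3), this set contains \((b^k, a^l, b^{kl})\) for all \(k, l \in \Z\). Conversely, let \((Y,X,Y') \in \cM_0\), and choose \(\varepsilon\) so that \(\operatorname{Re}(\varepsilon \val(Y)) \geq 0\). Then (4) gives \(\val(Y') = \val(Y)\val(X)\).

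Let \(\cM\) be the set of \((X_1,X_2,X_3) \in \cA^3\) for which there are \(Y_1, Y_3\) with
\[
(b, X_1, Y_1), \quad (b, X_3, Y_3), \quad (Y_1, X_2, Y_3) \in \cM_0.
\]
Then \(\cM\) contains every triple \((a^k, a^l, a^{kl})\), and each of its members satisfies \(\val(X_1)\val(X_2) = \val(X_3)\).

Next we remove denominators. Let \(\cN\) be the set of \(X \in \cA\) for which there are \(X_1, \ldots, X_D \in \cA\) with \(X_1 = X\) and \((X, X_j, X_{j+1}) \in \cM\) for \(1 \leq j < D\). Then \(\langle a \rangle \subseteq \cN\). If \(X \in \cN\), then \(\val(X)\) is rational and \(\val(X)^D \in \frac1D\Z\). Since \(2^D > D\), this forces \(\val(X) \in \Z\).

Given a system as in Theorem~\ref{thm:h10}, introduce a variable \(X \in \cN\) for each variable \(x\). Replace \(x + y = z\) by \(XY = Z\), replace \(xy = z\) by \((X,Y,Z) \in \cM\), and replace \(x = 1\) by \(X = a\). An integer solution gives a solution in \(G\) by setting \(X = a^x\). A solution in \(G\) gives an integer solution by setting \(x = \val(X)\).
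\end{proof}

The homomorphism \(\nu\) will come from an affine representation.

\begin{lem}\label{lem:affine}
Suppose that \(G\) has a finite-index subgroup \(H_1\) with \(\kappa(H_1) \geq 2\). Then the subgroup \(H\) in Notation~\ref{ntn:setup} can be chosen to admit a homomorphism \(\pi \colon H \to \Aff(\K)\) such that \(\chi(H)\) is torsion-free, \(\tau(y) = 1\) for some \(y \in H'\), and one of the following holds:
\begin{enumerate}
\item[(a)] \(\K\) is a finite extension of \(\F_p(\alpha,\beta)\), where \(\alpha, \beta \in \chi(H)\) are algebraically independent;
\item[(b)] \(\K\) is a finite extension of \(\Q(\alpha)\), where \(\alpha \in \chi(H)\) is transcendental.
\end{enumerate}
\end{lem}

\begin{proof}
Let \(M = H_1'/H_1''\). Choose a prime ideal \(\mathfrak p \supseteq \Ann(M)\) such that \(\Z[H_1/H_1']/\mathfrak p\) has Krull dimension at least two. Let \(\K_0\) be the field of fractions of this domain, and let \(\chi \colon H_1 \to \K_0^\times\) be the natural map. By Nakayama's lemma \(M \otimes_{\Z[H_1/H_1']} \K_0 \neq 0\). So there is a non-zero homomorphism \(\varphi \colon H_1' \to \K_0\) with \(\varphi(gug^{-1}) = \chi(g)\varphi(u)\).

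Choose \(t \in H_1\) with \(\chi(t) \neq 1\), and put \(\tau(g) = \varphi(gtg^{-1}t^{-1})\). Then \(\tau(gh) = \tau(g) + \chi(g)\tau(h)\), and \(\tau(u) = (1 - \chi(t))\varphi(u)\) for \(u \in H_1'\). After rescaling \(\tau\), we have a homomorphism \(H_1 \to \Aff(\K_0)\) with \(\tau(u) = 1\) for some \(u \in H_1'\).

By the choice of \(\mathfrak p\), the group \(\chi(H_1)\) contains algebraically independent elements \(\alpha, \beta\) if \(\K_0\) has characteristic \(p > 0\), and a transcendental element \(\alpha\) otherwise. Let \(\K_1\) be \(\F_p(\alpha,\beta)\) or \(\Q(\alpha)\) accordingly. The \(\K_1\)-algebra generated by \(\chi(H_1)\) and \(\tau(H_1)\) is finitely generated, so its quotient by a maximal ideal is a finite extension \(\K\) of \(\K_1\). We obtain \(\pi \colon H_1 \to \Aff(\K)\), still with \(\tau(u) = 1\).

Choose a soluble normal subgroup \(H\) of finite index in \(G\) such that \(H \leq H_1\) and \(\chi(H) \leq \K^\times\) is torsion-free. Replace \(\alpha\) and \(\beta\) by positive powers that lie in \(\chi(H)\). If \(h \in H\) and \(\chi(h) \neq 1\), then \(y = [[u,h],h]\) lies in \(H'\), and \(\pi(y)\) is a non-zero translation. Rescale \(\tau\) once more so that \(\tau(y) = 1\).
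\end{proof}

For the next three results, fix \(H\), \(\pi\) and \(y\) as in Lemma~\ref{lem:affine}, and let \(R \subseteq \K\) be the ring generated by \(\chi(H)\) and \(\tau(H)\). It is finitely generated. Recall from Notation~\ref{ntn:E} that \(\chi\) is trivial on \(H \cap \cE\).

\begin{lem}\label{lem:divides}
There is an equationally definable set \(\cD \subseteq G^2\) such that for all \(g, w \in H\):
\begin{enumerate}
\item if \(w \in \langle g \rangle H'\), then \((g,w) \in \cD\);
\item if \((g,w) \in \cD\), then \(\chi(g) - 1\) divides \(\chi(w)^N - 1\) in \(R\).
\end{enumerate}
\end{lem}

\begin{proof}
Let \(\cD\) be the set of \((g,w)\) for which there are \(v_1, v_2 \in \cP\) with
\[
[v_1, g] = 1, \qquad [v_2, yg] = 1, \qquad w^{-N}v_1 \in \cE, \qquad w^{-N}v_2 \in \cE.
\]
If \(w \in g^lH'\), we can take \(v_1 = g^{lN}\) and \(v_2 = (yg)^{lN}\), because \(y \in H'\) and \(H' \subseteq \cE\). This proves (1).

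For (2), put \(\delta = \chi(g) = \chi(yg)\) and \(\gamma = \chi(w)^N\). Then \(\chi(v_1) = \chi(v_2) = \gamma\) and \(\tau(yg) = 1 + \tau(g)\). By \eqref{eq:commute},
\[
\tau(v_1)(\delta - 1) = \tau(g)(\gamma - 1), \qquad \tau(v_2)(\delta - 1) = (1 + \tau(g))(\gamma - 1).
\]
Subtracting gives \(\gamma - 1 = (\tau(v_2) - \tau(v_1))(\delta - 1)\).
\end{proof}

In positive characteristic, we turn this divisibility into a proportionality between orders of vanishing.

\begin{proposition}\label{prop:char-p}
In case \textup{(a)} of Lemma~\ref{lem:affine}, the Diophantine problem in \(G\) is undecidable.
\end{proposition}

\begin{proof}
Replace \(\K\) by its compositum with \(\overline{\F}_p\). Take a finite set of non-zero elements that includes generators of the ring \(R\) and of the group \(\chi(H)\). Theorem~\ref{thm:resolution} gives a smooth projective surface \(\Sigma\) with function field \(\K\), and a simple normal crossings divisor \(B\) containing their zeros and poles.

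Extend to \(\K\) the monomial valuation \(v\) of \(\overline{\F}_p(\alpha,\beta)\) with \(v(\alpha) = 1\) and \(v(\beta) = \sqrt2\), and let \(P\) be its centre on \(\Sigma\). Every element of \(\chi(H)\) is a unit of the local ring at \(P\) times a Laurent monomial in local equations for the components of \(B\) through \(P\). Since \(v(\alpha)\) and \(v(\beta)\) are linearly independent over \(\Q\), there are at least two such components. So \(P\) is a closed point lying on exactly two of them, and their local equations \(x_1, x_2\) are local coordinates. Expansion at \(P\) gives an embedding
\[
R \subseteq \overline{\F}_p[[x_1,x_2]][x_1^{-1}, x_2^{-1}].
\]
For \(h \in H\), write \(\chi(h)\) as \(x_1^ix_2^j\) times an invertible power series, and put \(o(h) = (i,j)\). The homomorphism \(o \colon H \to \Z^2\) determines \(v \circ \chi\), so its image has rank two. We can therefore choose \(a\) and \(b\), each the \(N\)th power of an element of \(H\), such that \(o(a)\) and \(o(b)\) are linearly independent and lie in the quadrant \(\{(i,-j) \mid i, j > 0\}\). Let \(\nu(h) \in \Q^2\) be the coordinate vector of \(o(h)\) in the basis \(o(a), o(b)\).

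We claim that if \((g,w) \in \cD \cap H^2\), and \(\nu(g)\) is non-zero with non-negative coordinates, then \(\nu(w) \in \Q\nu(g)\). Indeed, \(o(g) = (i,-j)\) with \(i, j > 0\). Give \(x_1\) weight \(j\) and \(x_2\) weight \(i\). The terms of least weight in a non-zero element of \(R\) form a Laurent polynomial, its initial form, and taking initial forms is multiplicative. The initial form of \(\chi(g) - 1\) is \(c\,x_1^ix_2^{-j} - 1\) with \(c \neq 0\). This is not a unit of \(\overline{\F}_p[x_1^{\pm1}, x_2^{\pm1}]\). If \(o(w)\) were not proportional to \(o(g)\), then the initial form of \(\chi(w)^N\) would be a single term of non-zero weight. The initial form of \(\chi(w)^N - 1\) would then be a single term, and so a unit. This contradicts Lemma~\ref{lem:divides}(2), and the claim follows.

Now apply Lemma~\ref{lem:arithmetic} with \(L = H\), \(\cC = \cD\) and
\[
\cA = \{X \in \cP \mid (a,X) \in \cD\}, \qquad \cB = \{Y \in \cP \mid (b,Y) \in \cD\}.
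\]
The inclusions \(\langle a \rangle \subseteq \cA\) and \(\langle b \rangle \subseteq \cB\), and condition (3), follow from Lemma~\ref{lem:divides}(1). The remaining conditions follow from the claim, together with the fact that \(\nu(H)\) is a finitely generated subgroup of \(\Q^2\).
\end{proof}

In characteristic zero \(\chi(H)\) may be cyclic, so the second coordinate of \(\nu\) has to come from \(\tau\). Here we apply Proposition~\ref{prop:delta} to a two-generator subgroup of \(H\).

\begin{proposition}\label{prop:char-0}
In case \textup{(b)} of Lemma~\ref{lem:affine}, the Diophantine problem in \(G\) is undecidable.
\end{proposition}

\begin{proof}
Regard \(\alpha\) as an indeterminate over \(\C\), and embed \(\K\) in a finite extension of \(\C(\alpha)\). This extension is the function field of a compact Riemann surface, on which \(\alpha\) is non-constant. Let \(\Sigma\) be obtained by deleting the poles of a finite set of generators of \(R\). Then the elements of \(R\) are holomorphic on \(\Sigma\), and those of \(\chi(H)\) have no zeros there. For \(n \geq 1\), put
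\[
A_n = \{\gamma \in \chi(H) \mid \gamma(P) = 1 \text{ for all } P \in \Sigma \text{ with } \alpha(P)^n = 1\}.
\]
This is a finitely generated free abelian group containing \(\alpha^n\), and \(A_{nm} \leq A_n\) for all \(m \geq 1\).

Choose \(n\) so that \(A_n\) has least possible rank. We claim that \(A_n\) is cyclic. Let \(\gamma \in A_n\). Each \(A_{nm}\) has finite index in \(A_n\), so \(\gamma(P)\) is a root of unity whenever \(\alpha(P)\) is. Moreover, \(\alpha\) omits only finitely many values on \(\Sigma\). Theorem~\ref{thm:lang} therefore applies to the Zariski closure of the image of \((\alpha,\gamma)\), and gives \(\alpha^i\gamma^j = 1\) with \((i,j) \neq (0,0)\). Here \(j \neq 0\), because \(\alpha\) is non-constant. So \(A_n\) has rank one, as claimed.

Replacing \(n\) by a multiple, we may also assume that \(N\) divides \(n\), and that there is a point \(P \in \Sigma\) with \(\alpha(P)^n = 1\) at which the differential of \(\alpha\) is non-zero. Choose \(t \in H\) with \(\chi(t) = \alpha\), and put
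\[
a_0 = t^n, \qquad a = a_0^N, \qquad b = y^N, \qquad L = \{h \in H \mid \chi(h)(P) = 1\}.
\]
Note that \(H' \leq L\), and that \(\chi(a)\) is a local coordinate at \(P\). For \(h \in L\), put
\[
\lambda(h) = \frac{\mathrm d\chi(h)}{\mathrm d\chi(a)}(P), \qquad \mu(h) = \tau(h)(P).
\]
Both \(\lambda\) and \(\mu\) are homomorphisms \(L \to \C\), and \(\lambda(a) = 1\), \(\lambda(b) = 0\), \(\mu(b) = N\). Define
\[
\nu(h) = \Bigl(\lambda(h),\ \frac{\mu(h) - \mu(a)\lambda(h)}{N}\Bigr),
\]
so that \(\nu(a) = (1,0)\) and \(\nu(b) = (0,1)\). If \(g, h \in L\) commute, then differentiating \eqref{eq:commute} at \(P\) gives \(\mu(g)\lambda(h) = \mu(h)\lambda(g)\). Thus
\begin{equation}\label{eq:dependent}
\text{commuting elements of \(L\) have linearly dependent images under \(\nu\).}
\end{equation}

Let \(\Delta = \Delta((a,b), \cZ_0)\), and define
\begin{align*}
\cA &= \{X^N \mid X \in \cP,\ [X, a_0] = 1,\ (a_0, X) \in \cD\},\\
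\cB &= \cZ_0,\\
\cC &= \{(g,w) \in G^2 \mid \text{there is } v \in \cP \text{ with } [v,g] = 1 \text{ and } w^{-N}v \in \Delta\}.
\end{align*}
We check the four conditions of Lemma~\ref{lem:arithmetic}.

For (1), taking \(X = a_0^k\) shows that \(a^k \in \cA\). Conversely, let \(X\) be as in the definition of \(\cA\). By Lemma~\ref{lem:divides}, \(\alpha^n - 1\) divides \(\chi(X^N) - 1\) in \(R\). So \(\chi(X^N) \in A_n\), and in particular \(X^N \in L\). If \(D\) is the index of \(\langle \chi(a) \rangle\) in the cyclic group \(A_n\), then \(\lambda(X^N) \in \frac1D\Z\). Since \(X^N\) commutes with \(a\), the second coordinate of \(\nu(X^N)\) is zero by \eqref{eq:dependent}.

For (2), we have \(b^k = (y^k)^N \in \cZ_0\). Also \(\chi\) is trivial on \(\cZ_0\), so \(\cZ_0 \subseteq L\) and \(\lambda\) vanishes on \(\cZ_0\).

For (3), let \(S = \langle a, b \rangle\), and let \(K\) be the normal closure of \(b\) in \(S\). Since \(S/K\) is cyclic, \(S' = [K,S]\). Since \(K \leq H'\), Proposition~\ref{prop:delta}(1) gives \(S' \subseteq \Delta\). If \(g = ab^k\) and \(w = a^lb^{kl}\), then \(v = g^{lN}\) commutes with \(g\) and \(w^{-N}v \in S'\). So \((g,w) \in \cC\).

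For (4), let \(z \in \cZ_0\) and \(s \in \{a,b\}\). Then \(\chi([z,s]) = 1\). Since \(\chi(z) = 1\), we also have
\[
\tau([z,s]) = (\chi(s)^{-1} - 1)\tau(z),
\]
which vanishes at \(P\). So \([z,s]\) lies in the kernels of both \(\chi\) and \(\nu\). Apply Proposition~\ref{prop:delta}(2) first to \(\chi\) and then to \(\nu\). It shows that \(H \cap \Delta \subseteq L\) and that \(\nu\) vanishes on \(H \cap \Delta\). Now let \((g,w) \in \cC \cap L^2\) with \(\nu(g) \neq 0\), and let \(v\) be as in the definition of \(\cC\). Then \(w^{-N}v \in H \cap \Delta\), so \(v \in L\) and \(\nu(v) = N\nu(w)\). As \(v\) commutes with \(g\), \eqref{eq:dependent} gives \(\nu(w) \in \C\nu(g)\).
\end{proof}

We can now prove the results stated in the introduction.

\begin{restated}{Theorem~\ref{thm:main}}
Let \(G\) be a finitely generated virtually soluble group with a finite-index subgroup \(H_1\) such that either \textup{(1)} \(H_1\) has a non-abelian torsion-free nilpotent quotient, or \textup{(2)} \(\kappa(H_1) \geq 2\). Then the Diophantine problem in \(G\) is undecidable.
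\end{restated}

\begin{proof}
In case (1), choose \(H \leq H_1\) as in Notation~\ref{ntn:setup}. A virtually abelian torsion-free nilpotent group is abelian, so \(H\) also has a non-abelian torsion-free nilpotent quotient. Hence \(H'/\gamma_3(H)\) is infinite, for otherwise every nilpotent quotient of \(H\) would have finite commutator subgroup. The torsion-free nilpotent group \(Q\) of Proposition~\ref{prop:nilpotent} is therefore non-abelian, and so not virtually abelian. The result follows from that proposition and Theorem~\ref{thm:nilpotent}.

Case (2) follows from Lemma~\ref{lem:affine} and Propositions~\ref{prop:char-p} and~\ref{prop:char-0}.
\end{proof}

\begin{restated}{Theorem~\ref{thm:varieties}}
Let \(G\) be a finitely generated relatively free group that is virtually soluble. The Diophantine problem in \(G\) is decidable if and only if \(G\) is virtually abelian.
\end{restated}

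\begin{proof}
One direction is Theorem~\ref{thm:virt-abelian}. Suppose that \(G\) is not virtually abelian. Then its rank is at least two, so it maps onto every two-generator group in the variety it generates.

If \(G\) is virtually nilpotent, it has a non-abelian torsion-free nilpotent subgroup of finite index. Two non-commuting elements of this subgroup generate a quotient of \(G\), and Theorem~\ref{thm:main}(1) applies.

Otherwise, apply Theorem~\ref{thm:groves} to the variety generated by a soluble subgroup of finite index. It shows that the variety generated by \(G\) contains \(\mathfrak A_p\mathfrak A\) for some \(p\). So \(G\) maps onto the group \(B_p\) of Example~\ref{ex:ApA}. Thus \(\kappa(G) \geq 2\), and Theorem~\ref{thm:main}(2) applies.
\end{proof}

When \(G\) is soluble, this proof does not need \cite{KP, ABHS}. In the virtually nilpotent case we may take \(H = G\). The group \(Q\) is then a non-abelian free nilpotent group of class two, so \cite{DLS} can replace Theorem~\ref{thm:nilpotent}.

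\begin{proof}[Proof of Corollary~\ref{cor:main}]
Case (1) is immediate from Theorem~\ref{thm:main}(1).

In case (2), the quotient has a finite-index subgroup \(J\) such that \(J'\) is torsion-free nilpotent. For linear groups this follows from the Lie--Kolchin--Mal'cev theorem. Suppose that \((J'/J'') \otimes \Q\) were finite-dimensional. Then every lower central factor of \(J'\) would have finite torsion-free rank. Being torsion-free nilpotent, \(J'\) would have finite Pr\"ufer rank, and so would the whole quotient, contrary to hypothesis. So \((J'/J'') \otimes \Q\) is infinite-dimensional. It is a finitely generated module over \((\Z[J/J']/\Ann(J'/J'')) \otimes \Q\), and this algebra therefore has positive Krull dimension. Hence \(\kappa(J) \geq 2\), and Theorem~\ref{thm:main}(2) applies to the preimage of \(J\) in \(G\).

In case (3), \(G/G'\) is infinite, so there is a homomorphism \(\chi \colon G \to \Q(t)^\times\) with image \(\langle t \rangle\). The group \(\Aff(\Q(t))\) is metabelian and so lies in the variety. Homomorphisms \(G \to \Aff(\Q(t))\) with this \(\chi\) therefore correspond to choices of \(\tau\) on the \(n\) generators, subject to one homogeneous linear condition for each relator. These choices form a vector space of dimension at least two. By \eqref{eq:commute}, those with abelian image form a subspace of dimension at most one. So some \(\tau\) restricts to a non-zero module homomorphism \(G'/G'' \to \Q(t)\). It follows that \(\Z[G/G']/\Ann(G'/G'')\) maps onto \(\Z[t^{\pm1}]\), and \(\kappa(G) \geq 2\).
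\end{proof}

\section{Further questions}

By Theorem~\ref{thm:main}, a finitely generated soluble group with decidable Diophantine problem has \(\kappa \leq 1\) on every finite-index subgroup. Our arguments stop there, because they use either two independent variables or a derivation in characteristic zero. Among the simplest remaining groups are the lamplighter groups \((\Z/p\Z) \wr \Z\), and the groups \(\mathcal O \rtimes \mathcal O^\times\) with \(\mathcal O\) a real quadratic ring of integers. The second family is the subject of a problem in \cite{GMO}.

\begin{question}
Is every finitely generated soluble group with decidable Diophantine problem virtually abelian?
\end{question}

The hypotheses of Theorem~\ref{thm:main} pass from a quotient to any finitely generated soluble group that maps onto it. It would be useful to know whether undecidability itself does.

\begin{question}
Can a finitely generated soluble group with decidable Diophantine problem have a metabelian quotient with undecidable Diophantine problem?
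\end{question}

Finally, our proofs use systems of equations. Theorem~\ref{thm:varieties} is false for single equations, since these are decidable in the Heisenberg group \cite{DLS}.

\begin{question}
In which relatively free soluble groups is the solvability of a single equation decidable?
\end{question}

\end{document}
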